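\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pb}{{\overline{\mathfrak{p}}}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\qb}{{\overline{\mathfrak{q}}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Sel}{\mathrm{Sel}}
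\newcommand{\str}{\mathrm{str}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Reg}{\mathrm{Reg}_{\pp,\mathrm{der}}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\BDP}{\mathrm{BDP}}

\begin{document}

\title[The algebraic BDP $p$-adic $L$-function]{The leading coefficient and the order of vanishing of the algebraic Bertolini--Darmon--Prasanna $p$-adic $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $p$ a prime that splits in an imaginary quadratic field $K$. Castella, Hsu, Kundu, Lee and Liu computed the leading coefficient of the algebraic analogue of the Bertolini--Darmon--Prasanna $p$-adic $L$-function, and bounded its order of vanishing from below. We improve their theorem in two ways.
\begin{enumerate}
\item We extend it to every split prime, including $p=2$ and primes of bad reduction, with no hypothesis on rational torsion or on localisation at $p$.
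\item We bound the number of curves for which their lower bound is not attained. Fix $K$, $p$ and the ranks of $E$ and of its twist by $K$, and suppose these ranks differ by one. Among the curves with finite $\Sha(E/K)[p^\infty]$ that are not split multiplicative at $p$, at most $O(H^\varepsilon)$ of height $\le H$ are exceptions. The height measures both the curve and its generators.
\end{enumerate}
The second result comes from $p$-adic point counting and a functional transcendence theorem for the Weierstrass sigma function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The BDP $p$-adic $L$-function}
Throughout, $E/\Q$ is an elliptic curve of conductor $N$, and $K$ is an imaginary quadratic field with discriminant $D_K$ and non-trivial automorphism $\tau$. We fix a prime $p$ such that
\begin{equation}\label{spl}
p=\pp\pb\ \text{ splits in $K$},\tag{spl}
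\end{equation}
and embed $K$ in $K_\pp=\Q_p$. We allow $p=2$ and $p\mid N$. Put $T=T_pE$, $V=T\otimes\Q_p$ and $W=V/T$. Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension, with group $\Gamma=\overline{\langle\gamma\rangle}$, and write $\Lambda=\Z_p[[\Gamma]]=\Z_p[[t]]$ with $t=\gamma-1$. We study the $\Lambda$-module
\[
X_\pb=\ker\Bigl(\rH^1(K_\infty,W)\to\prod_{w\nmid\pp}\rH^1(K_{\infty,w},W)\Bigr)^\vee .
\]
When it is torsion, $F_\pb^{\BDP}$ denotes a generator of its characteristic ideal.

Suppose for a moment that $p\nmid 2N$ and that
\begin{equation}\label{Heeg}
\text{all primes dividing $N$ split in $K$.}\tag{Heeg}
\end{equation}
Then we have the $p$-adic $L$-function $L_\pp^{\BDP}$ of Bertolini, Darmon and Prasanna \cite{BDP}. The Iwasawa--Greenberg Main Conjecture asserts that it equals $F_\pb^{\BDP}$ up to a unit.

\subsection{$p$-adic analogue of BSD for $L_\pp^{\BDP}$}
Let $\Sel(K,V)$ be the Bloch--Kato Selmer group, $r$ its dimension, and $r^\pm$ the dimensions of its $\tau$-eigenspaces. For $\qq\in\{\pp,\pb\}$, let $\Sel_\qq(K,V)$ consist of the classes in $\rH^1(K,V)$ that are locally trivial away from $\qb$. Put $\Sel_\str(K,V)=\Sel_\pp(K,V)\cap\Sel_\pb(K,V)$, with eigenspaces of dimensions $s^\pm$. Let $\log_\qq\colon\Sel(K,V)\to\Q_p$ be the logarithm at $\qq$ for a N\'eron differential. The hypotheses used in \cite{CHKLL} are
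\begin{gather}
E(K)[p]=0,\tag{h0}\label{h0}\\
\log_\pp\neq0\ \text{ on }\Sel(K,V).\tag{h1}\label{h1}
\end{gather}
The second is not known in general.

There are filtrations $\Sel_\qq(K,V)=\fS_\qq^{(1)}\supset\fS_\qq^{(2)}\supset\cdots$ and derived height pairings $h_\pp^{(i)}$ on $\fS_\pp^{(i)}\times\fS_\pb^{(i)}$, with kernels $\fS_\qq^{(i+1)}$. They define a regulator $\Reg$; see \S\ref{sec:heights}. The pairing $h_\pp=h_\pp^{(1)}$ is called \emph{maximally non-degenerate} if
\[
\dim\fS_\pp^{(2)}=|r^+-r^-|-1\quad\text{and}\quad\fS_\pp^{(3)}=0 .
\]

Let $S$ and $S_\qq$ be the lattices in $\Sel(K,V)$ and $\Sel_\qq(K,V)$ cut out by the image of $\rH^1(K,T)$. By Lemma~\ref{lem:dichotomy} below, one of $S$, $S_\pp$ contains the other, with quotient $\Z_p$. Let $s_\pp$ generate this quotient, and put
\[
\mathcal{L}_\pp=\begin{cases}\log_\pp(s_\pp)&\text{if \eqref{h1} holds,}\\ \exp^*_\pb(s_\pp)^{-1}&\text{otherwise.}\end{cases}
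\]
Here $\exp_\qq^*(x)\cdot\log_\qq$ is the functional on $E(K_\qq)$ given by the local Tate pairing with $x$. Finally, $c_\ell$ is the Tamagawa number of $E/\Q_\ell$, and $\Sha_{\rm BK}$ is the quotient of $\Sel_{p^\infty}(E/K)$ by its divisible part.

\begin{conj}[{\cite{AC}, \cite[Conj.~1.1]{CHKLL}}]\label{conj}
Assume $p\nmid2N$, \eqref{Heeg}, \eqref{h0} and \eqref{h1}.
\begin{itemize}
\item[(i)] Up to a unit, the leading coefficient of $L_\pp^{\BDP}$ at $t=0$ is
\[
\Bigl(\frac{\#E(\F_p)}{p}\Bigr)^2\cdot\mathcal{L}_\pp^2\cdot\Reg\cdot\#\Sha_{\rm BK}\cdot\prod_{\ell\mid N}c_\ell^2 .
\]
\item[(ii)] The order of vanishing of $L_\pp^{\BDP}$ at $t=0$ is $2(\max\{r^+,r^-\}-1)$.
\end{itemize}
\end{conj}

Under these hypotheses, Castella, Hsu, Kundu, Lee and Liu \cite[Thm.~1.5]{CHKLL} prove (i) for $F_\pb^{\BDP}$. They also prove that its order is at least the number in (ii), with equality exactly when $h_\pp$ is maximally non-degenerate.

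\subsection{Main results}
Our first theorem removes these hypotheses. We write $\sim_p$ for equality up to a $p$-adic unit, and $\widetilde E^{\rm ns}$ for the smooth locus of the reduction of a minimal model at $p$.

\begin{thm}\label{thm:A}
Let $E/\Q$ be any elliptic curve and $p$ any prime that splits in $K$.
\begin{itemize}
\item[(i)] Suppose that $(N,D_K)=1$ and that $E/K$ has root number $-1$. If $p=2$, suppose also that $E$ has no complex multiplication by a subfield of $K_\infty$. Then $X_\pb$ is $\Lambda$-torsion.
\end{itemize}
Now assume only that $X_\pb$ is $\Lambda$-torsion, and put $\varrho={\rm ord}_tF_\pb^{\BDP}$.
\begin{itemize}
\item[(ii)] We have
\[
\bigl(t^{-\varrho}F_\pb^{\BDP}\bigr)(0)\ \sim_p\ \Bigl(\frac{\#\widetilde E^{\rm ns}(\F_p)}{p}\Bigr)^2\cdot\mathcal{L}_\pp^2\cdot\Reg\cdot\frac{\#\Sha_{\rm BK}}{(\#E(K)_\tor)^2}\cdot\prod_{\ell\ {\rm split\ in}\ K}c_\ell^2 ,
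\]
where the product includes $\ell=p$.
\item[(iii)] We have $\varrho\ge2\max\{s^+,s^-\}\ge2(\max\{r^+,r^-\}-1)$. The two ends are equal if and only if \eqref{h1} holds and $h_\pp$ is maximally non-degenerate.
\end{itemize}
\end{thm}

The remaining question is whether the bound in (iii) is attained. Write $E$ as $y^2=x^3+Ax+B$, where $A,B\in\Z$ and no prime $\ell$ has both $\ell^4\mid A$ and $\ell^6\mid B$. Put $H(E)=\max\{|A|^3,B^2\}$. For $k\geq1$, let $\cE_k(H)$ be the set of such curves for which:
\begin{itemize}
\item $H(E)\le H$, the reduction at $p$ is not split multiplicative, and $E$ has no complex multiplication by $K$;
\item one of the groups $E(K)^\pm$ contains $k+1$ independent points, and the other contains $k$, all of N\'eron--Tate height at most $\log H$.
\end{itemize}

\begin{thm}\label{thm:B}
Fix $K$, $p$, $k\ge1$ and $\varepsilon>0$. Then $h_\pp$ has rank at least $2k$ for all but $O(H^\varepsilon)$ curves in $\cE_k(H)$.

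For $k\le4$ we have $\#\cE_k(H)\gg H^\delta$ for some $\delta>0$, so the exceptions have density zero.
\end{thm}

This theorem assumes nothing about Tate--Shafarevich groups. To apply it to Conjecture~\ref{conj}, let $H(E/K)$ be the least $H\ge H(E)$ such that both spaces $E(K)^\pm\otimes\Q$ are spanned by points of N\'eron--Tate height at most $\log H$.

\begin{cor}\label{cor:C}
Fix $K$, $p$, $\varepsilon>0$ and two integers $r^+\ne r^-$. Consider the curves $E/\Q$ with these ranks, with $H(E/K)\le H$, with $\Sha(E/K)[p^\infty]$ finite, and not split multiplicative at $p$. All but $O(H^\varepsilon)$ of them have the following properties.
\begin{itemize}
\item[(i)] $\dim\fS_\pp^{(2)}=|r^+-r^-|-1$.
\item[(ii)] If $|r^+-r^-|=1$, then $X_\pb$ is torsion, $h_\pp$ is maximally non-degenerate, and
\[
\varrho=2(\max\{r^+,r^-\}-1).
\]
\item[(iii)] If $|r^+-r^-|=1$, and $E$ satisfies the Main Conjecture and the hypotheses of Conjecture~\ref{conj}, then both parts of Conjecture~\ref{conj} hold.
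\end{itemize}
\end{cor}

The Main Conjecture is known, for example, if $p>3$ is good ordinary, the representation on $E[p]$ is surjective, \eqref{Heeg} holds, and $D_K\neq-3$ is odd \cite[\S1.2]{BCS}. For supersingular cases see \cite[Thm.~1.6]{CHKLL}.

\begin{rem}
These results fall short of Conjecture~\ref{conj}(ii). We do not show that the exceptional set is empty. When $|r^+-r^-|\ge3$ we obtain the first of the two conditions for maximal non-degeneracy, and nothing about $h_\pp^{(2)}$. Also, Corollary~\ref{cor:C} is an upper bound for the number of counterexamples: we prove no lower bound for the number of curves with given exact ranks and finite $\Sha(E/K)[p^\infty]$.
\end{rem}

\subsection{Relation to prior work}
Derived heights were introduced by Bertolini and Darmon \cite{BD}, and were developed by Howard \cite{Ho} and Nekov\'a\v{r} \cite[\S11]{Ne1}. For good ordinary $p$, the leading coefficient of $F_\pb^{\BDP}$ was first computed by Agboola and Castella \cite{AC}. Sano \cite{Sa} weakened their hypotheses by extending Nekov\'a\v{r}'s descent formalism, which we also use. The case $\varrho=0$ of Theorem~\ref{thm:A}(ii) is the control theorem of Jetchev, Skinner and Wan \cite{JSW}; there are versions for multiplicative primes \cite{Ca} and for curves with rational $p$-torsion \cite{KY}. Recent work in other directions includes \cite{CS}, on refined conjectures for Heegner points, and \cite{CF}, on CM curves of rank two.

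Much less is known about non-degeneracy. Bertrand \cite{Be1} proved that $p$-adic heights of non-torsion points on CM curves do not vanish at ordinary primes. Wuthrich \cite{Wu} studied the $p$-adic variation of cyclotomic heights in one-parameter families, and anticyclotomic heights are computed numerically in \cite{BCLMN}. In contrast with \cite{Wu}, Theorem~\ref{thm:B} is not confined to a family: it counts exceptions among all curves at once.

\subsection{Method of proof}
Theorem~\ref{thm:A} rests on a Selmer complex that is given by a square matrix over $\Lambda$, whatever the torsion and the reduction type.

For Theorem~\ref{thm:B}, we express the degeneracy of $h_\pp$ as the vanishing of a determinant. Its entries are the sum of a $p$-adic analytic term and a contribution from the primes away from $p$. The latter is not continuous in $E$. We write it as the logarithm of an element of $K$ of controlled height, plus a constant from a set of size $O(H^\varepsilon)$. Treating that element as a new coordinate, each exception becomes an integer point on one of a small number of analytic hypersurfaces. These points are counted by the method of Pila and Wilkie \cite{PW}, in the $p$-adic form of Cluckers, Comte and Loeser \cite{CCL}. The hypersurfaces may contain algebraic subvarieties. We show by differential algebra that each of these accounts for boundedly many curves.

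\subsection{Outline of the paper}
Section~\ref{sec:selmer} sets up the Selmer complex and proves Theorem~\ref{thm:A}(i). Section~\ref{sec:heights} defines the derived heights. Section~\ref{sec:proofA} completes the proof of Theorem~\ref{thm:A}, and Section~\ref{sec:proofB} proves Theorem~\ref{thm:B} and Corollary~\ref{cor:C}.

\section{Selmer groups}\label{sec:selmer}

Let $\Sigma$ be a finite $\tau$-stable set of primes of $K$ containing those above $Np$. Since $K$ is totally imaginary, $G_{K,\Sigma}$ has $p$-cohomological dimension at most two, also for $p=2$, and the infinite place plays no role. Recall that $\rH^0(K_w,V)=0$ for all $w$, and that $\rH^i(K_w,V)=0$ for all $i$ if $w\nmid p$.

\begin{lem}\label{lem:dichotomy}
Let $\Sel'\subset\rH^1(G_{K,\Sigma},V)$ consist of the classes lying in $\rH^1_f$ at $\pp$.
\begin{itemize}
\item[(i)] If \eqref{h1} holds, then $\Sel'=\Sel(K,V)$, and for each $\qq$ there is an exact sequence
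\[
0\to\Sel_\qq(K,V)\to\Sel(K,V)\xrightarrow{\log_\qq}\Q_p\to0 .
\]
\item[(ii)] Otherwise $\Sel'=\Sel_\pp(K,V)$, and for each $\qq$ there is an exact sequence
\[
0\to\Sel(K,V)\to\Sel_\qq(K,V)\xrightarrow{\exp^*_\qb}\Q_p\to0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
In case (i) there is a Selmer class that is non-zero at $\pb$. Pairing with it and using global reciprocity, we see that every class in $\Sel'$ lies in $\rH^1_f$ at $\pb$. The claims follow, using $\tau$ to exchange $\pp$ and $\pb$.

For (ii), the Tate pairing on the plane $\rH^1(\Q_p,V)$ is symmetric and non-degenerate. It therefore has exactly one isotropic line $L$ besides $\rH^1_f$. By Poitou--Tate duality for $E/\Q$ and for its twist by $K$, each $\tau$-eigenspace of $\rH^1(G_{K,\Sigma},V)$ localises at $\pp$ onto an isotropic line. Since \eqref{h1} fails, both lines are $L$. So the image of $\rH^1(G_{K,\Sigma},V)$ in $\rH^1(K_\pp,V)\oplus\rH^1(K_\pb,V)$ is $L\oplus L$. As $L\cap\rH^1_f=0$, this gives (ii).
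\end{proof}

\begin{lem}\label{lem:finite}
For $w\mid p$, the group $E(K_{\infty,w})[p^\infty]$ is finite.
\end{lem}

\begin{proof}
We may assume $w\mid\pp$. Write $\pp^h=(\pi)$. By global reciprocity, and because $\tau$ acts on $\Gamma$ by inversion, the local reciprocity map $\Q_p^\times\to\Gamma$ at $\pp$ kills $\pi/\bar\pi=p^h\bar\pi^{-2}$. We normalise this map to send uniformisers to arithmetic Frobenius elements.

If the lemma fails, then $V\otimes\overline\Q_p$ contains a character $\psi$ of $G_{\Q_p}$ with $\psi(\pi/\bar\pi)=1$. Being Hodge--Tate, it has the form $\chi_{\rm cyc}^i\psi_0$ with $\psi_0$ finitely ramified. The number $\alpha=p^i\psi_0(p)$ is a Frobenius eigenvalue on the kernel of monodromy in the Weil--Deligne representation of $V$. It is thus algebraic, of complex absolute value $p^{1/2}$ or $p$. But $\psi(\pi/\bar\pi)$ equals $(\bar\pi/\pi)^i\alpha^h$ times a root of unity, which cannot be $1$.
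\end{proof}

Put $\mathbf{T}=T\otimes\Lambda$ and $\mathbf{W}=\Hom_{\rm cts}(\mathbf{T},\mu_{p^\infty})$. The cohomology of $\mathbf W$ over $K$ is that of $W$ over $K_\infty$. The two usual conventions for the action on $\Lambda$ differ by $\gamma\mapsto\gamma^{-1}$, which changes leading coefficients only by a sign. Define
\[
C={\rm Cone}\bigl(\RG(G_{K,\Sigma},\mathbf{T})\to\RG(K_\pp,\mathbf{T})\bigr)[-1],\qquad B_w=\rH^0(K_w,\mathbf{W}).
\]

\begin{prop}\label{prop:matrix}
The complex $C$ is represented by a square matrix $\Psi\colon\Lambda^n\to\Lambda^n$ in degrees $1$ and $2$. For $w\nmid p$, the module $B_w^\vee$ is torsion, and its characteristic power series $f_w$ has $f_w(0)\ne0$. The module $X_\pb$ is torsion if and only if $\det\Psi\ne0$, and then
\[
(\det\Psi)=\Bigl(F_\pb^{\BDP}\cdot\prod_{w\in\Sigma,\ w\nmid p}f_w\Bigr).
\]
\end{prop}

\begin{proof}
The complex $C$ is perfect and commutes with base change \cite[Ch.~4]{Ne1}. It has Euler characteristic $0$ by Tate's local and global formulas. After base change to $\F_p$, its $\rH^0$ is the kernel of $E(K)[p]\to E(K_\pp)[p]$. Its $\rH^3$ is dual to the kernel of $E(K)[p]\to\bigoplus_{w\in\Sigma\setminus\{\pp\}}E(K_w)[p]$. Both vanish, which gives $\Psi$.

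Poitou--Tate duality \cite[\S6.3]{Ne1} gives an exact sequence
\[
0\to X_\pb\to\rH^2(C)\to\bigoplus_{w\in\Sigma\setminus\{\pp\}}B_w^\vee\to E(K_\infty)[p^\infty]^\vee\to0 .
\]
By Lemma~\ref{lem:finite}, both $B_\pb$ and the last term are finite. For $w\nmid p$, the group $B_w^\Gamma=E(K_w)[p^\infty]$ is finite, which gives the claim about $f_w$. Since $\rH^2(C)={\rm coker}\,\Psi$, the rest follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
We use two known theorems. Since $(N,D_K)=1$ and the root number is $-1$, the curve $E$ is a $p$-new quotient of the Jacobian of a Shimura curve carrying CM points by $K$ of $p$-power conductor.

Cornut and Vatsal \cite[Thms.~1.10 and~4.1]{CV} show that the image in $E$ of some such point has non-zero $\psi$-component for a finite order character $\psi$ of $\Gamma$. They allow any power of $p$ in the level. Let $K_\psi$ be the field cut out by $\psi$. Nekov\'a\v{r} \cite[Thm.~3.2]{Ne2} shows that the $\psi$-component of $E(K_\psi)$ then has rank one, and that of $\Sha(E/K_\psi)$ is finite, provided $E$ has no complex multiplication by a subfield of $K_\psi$. For odd $p$ the only quadratic subfield is $K$, which is excluded by $(N,D_K)=1$. For $p=2$ the proviso is our hypothesis.

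Let $M\simeq\Q(\psi)$ be the corresponding simple summand of the $\Q[\Gamma]$-module $E(K_\psi)\otimes\Q$. As $\psi$ has $p$-power order, $M\otimes\Q_p$ is still simple. Its localisation at the primes above $\qq$ is non-zero, hence injective. So each of the spaces $\rH^1_f(K,V\otimes\psi^{\pm1})$ is a line that injects into the local cohomology at both $\pp$ and $\pb$.

By reciprocity, as in Lemma~\ref{lem:dichotomy}(i), a class in $\rH^1(G_{K,\Sigma},V\otimes\psi^{\pm1})$ that vanishes at $\pp$ lies in $\rH^1_f$. It is therefore zero. Thus $\Psi$ is injective after specialising at $\psi$, and $\det\Psi\neq0$.
\end{proof}

\section{Derived $p$-adic heights and the derived regulator}\label{sec:heights}

\subsection{Derived heights}
We follow Nekov\'a\v{r} \cite[\S11]{Ne1}; see also \cite[\S2]{Sa}. Put $C_0=C\otimes^{\bf L}_\Lambda\Z_p$. Then
\[
\rH^1(C_0)\otimes\Q_p=\Sel_\pp(K,V),\qquad \rH^2(C_0)\otimes\Q_p=\Sel_\pb(K,V)^*,
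\]
the second by Poitou--Tate duality. So $\Sel_\pp(K,V)$ and $\Sel_\pb(K,V)$ are the right and left kernels of the matrix $\Psi(0)$.

Let $\fS_\pp^{(i)}$ be the set of values $\tilde x(0)$, where $\tilde x$ is a column vector over $\Q_p[[t]]$ with $\Psi\tilde x\equiv0\bmod t^i$. Define $\fS_\pb^{(i)}$ in the same way from row vectors $\tilde y$ with $\tilde y\Psi\equiv0\bmod t^i$. Put
\[
h_\pp^{(i)}\bigl(\tilde x(0),\tilde y(0)\bigr)=\bigl(t^{-i}\,\tilde y\Psi\tilde x\bigr)(0).
\]
This does not depend on the lifts. It is the $i$-th Bockstein map of $C$ followed by duality, so it does not depend on $\Psi$ or $\Sigma$ either.

Over $\Q_p[[t]]$ we can bring $\Psi$ to the form ${\rm diag}(t^{k_1},\dots,t^{k_n})$, where $k_j=\infty$ is allowed. Then $\fS_\qq^{(i)}$ is spanned by the basis vectors with $k_j\ge i$, and $h_\pp^{(i)}$ is the standard pairing on those with $k_j=i$. Hence the kernels of $h^{(i)}_\pp$ are the $\fS_\qq^{(i+1)}$. By Proposition~\ref{prop:matrix}, $X_\pb$ is torsion if and only if $\fS_\pp^{(i)}=0$ for large $i$, and then
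\begin{equation}\label{eq:order}
\varrho=\sum_{i\ge1}\dim\fS_\pp^{(i)} .
\end{equation}

\begin{defn}
Suppose $X_\pb$ is torsion. Choose bases of $S_\pp$ and $S_\pb$ adapted to the filtrations. Then $\Reg\in\Q_p^\times/\Z_p^\times$ is the product over $i$ of the determinants of $h_\pp^{(i)}$ on the $i$-th graded pieces.
\end{defn}

\begin{rem}
In \cite{CHKLL} the heights are built by Howard's method. Under their hypotheses the graded pieces have the same ranks as ours, since both count the summands $\Lambda/t^i$ of $X_\pb$. Comparing Theorem~\ref{thm:A}(ii) with their formula shows that the two regulators agree up to a unit.
\end{rem}

\subsection{The first height on the strict Selmer group}
Let $\chi\in\rH^1(G_{K,\Sigma},\Z_p)$ be the character of $\Gamma$ with $\chi(\gamma)=1$. Since the local $\rH^0$ vanish, $\Sel_\str(K,V)$ is the compactly supported cohomology group $\rH^1_c(G_{K,\Sigma},V)$. For $x\in\Sel_\str(K,V)$ and $y\in\rH^1(G_{K,\Sigma},V)$, put
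\[
b(x,y)=\chi\cup x\cup y\ \in\ \rH^3_c(G_{K,\Sigma},\Q_p(1))=\Q_p .
\]
The first Bockstein map is cup product with $\pm\chi$. By the functoriality of duality in the local conditions,
\begin{equation}\label{eq:hb}
h_\pp(x,y)=\pm b(x,y)\ \text{ if $x$ is strict},\qquad h_\pp(x,y)=\pm b(y,x)\ \text{ if $y$ is strict},
\end{equation}
with fixed signs. Since $\tau\chi=-\chi$, we have $b(\tau x,\tau y)=-b(x,y)$. Therefore
\begin{equation}\label{eq:isotropic}
b(x,y)=0\quad\text{if $x$ and $y$ lie in the same eigenspace of $\tau$.}
\end{equation}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

Assume that $X_\pb$ is torsion. The proof of (ii) has three steps. We relate the leading coefficient of $\det\Psi$ to the determinant of $C_0$, compute that determinant, and remove the factors $f_w(0)$. Part (iii) is proved in \S\ref{subsec:order}.

For a perfect complex $D$ over $\Z_p$, put $\Delta(D)=\det^{-1}D$. It is a lattice in the line $\bigotimes_i(\det\rH^i(D)\otimes\Q_p)^{(-1)^{i+1}}$, and is multiplicative in exact triangles. It equals $\prod_i(\#\rH^i(D)_\tor)^{(-1)^i}$ times the lattice defined by the torsion-free quotients of the $\rH^i(D)$. In particular
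\[
\Delta(C_0)=\delta\cdot\det S_\pp\otimes\det S_\pb
\]
for some $\delta\in\Q_p^\times$.

\subsection{Step 1: Descent}
The next lemma is a case of \cite[\S11.6]{Ne1}.

\begin{lem}\label{lem:descent}
The leading coefficient of $\det\Psi$ is $\sim_p\delta\cdot\Reg$.
\end{lem}

\begin{proof}
Let $\Psi'$ be any square matrix over $\Q_p[[t]]$ with non-zero determinant. The product of the determinants of its derived pairings is a linear form on the tensor product of the determinants of the two kernels of $\Psi'(0)$. The standard bases of the source and target of $\Psi'$ give an element of this line.

We claim that the value of the form on this element is, up to sign, the leading coefficient of $\det\Psi'$. Replacing $\Psi'$ by $g\Psi'g'$, with $g,g'$ invertible, multiplies both numbers by $\det g(0)\det g'(0)$. For ${\rm diag}(t^{k_j})$ both are $\pm1$. This proves the claim.

For $\Psi'=\Psi$, the element generates $\Delta(C_0)$, and the form takes the value $\Reg$ on a generator of $\det S_\pp\otimes\det S_\pb$.
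\end{proof}

\subsection{Step 2: The determinant over $K$}
Put $e_p=c_p\cdot\#\widetilde E^{\rm ns}(\F_p)/p$. Let $E_w$ be the $p$-adic completion of $E(K_w)$.

\begin{prop}\label{prop:delta}
We have
\[
\delta\ \sim_p\ (e_p\mathcal{L}_\pp)^2\cdot\frac{\#\Sha_{\rm BK}}{(\#E(K)[p^\infty])^2}\cdot\prod_{w\in\Sigma,\ w\nmid p}\#E(K_w)[p^\infty].
\]
\end{prop}

\begin{proof}
The Kummer map gives local conditions $E_w[-1]\to\RG(K_w,T)$. By local duality their cones are ${\rm RHom}(E_w,\Z_p)[-1]$. Let $C_f$ be the Selmer complex of $T$ with this condition at every $w\in\Sigma$. Let $C'$ have this condition at $\pp$ and no condition elsewhere. There are exact triangles
\begin{equation}\label{eq:triangles}
C_0\to C'\to E_\pp[-1],\qquad C_f\to C'\to\bigoplus_{w\in\Sigma\setminus\{\pp\}}{\rm RHom}(E_w,\Z_p)[-1].
\end{equation}
Hence $\Delta(C_0)=\Delta(C_f)\otimes\bigotimes_{w\in\Sigma}\det^{-1}E_w$.

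By Poitou--Tate duality, the cohomology of $C_f$ in degrees $1,2,3$ is $\varprojlim_m\Sel_{p^m}(E/K)$, $\Sel_{p^\infty}(E/K)^\vee$ and $E(K)[p^\infty]^\vee$. The first group has torsion $E(K)[p^\infty]$ and torsion-free quotient $S$. The second has torsion $\Sha_{\rm BK}^\vee$ and $\Z_p$-dual $S$. So
\[
\Delta(C_f)=\frac{\#\Sha_{\rm BK}}{(\#E(K)[p^\infty])^2}\cdot\det S\otimes\det S .
\]

For $w\nmid p$ we have $\det^{-1}E_w=\#E(K_w)[p^\infty]\cdot\Z_p$. For $w\mid p$ and $m\ge2$, the $m$-th step of the formal group has index $p^me_p$ in $E(\Q_p)$, and the logarithm maps it isomorphically onto $p^m\Z_p$. So $\det^{-1}E_w=\Z_p\cdot e_p\log_w$.

It remains to identify the ambient lines. By Lemma~\ref{lem:dichotomy}, the rational cohomology sequences of \eqref{eq:triangles} reduce to the sequence of that lemma for $\qq=\pp$ and the dual of the sequence for $\qq=\pb$. In case (i) they identify $\det S\otimes\log_\pp$ with $\log_\pp(s_\pp)\det S_\pp$. In case (ii) they identify $\det S\otimes\log_\pb$ with $\exp_\pb^*(s_\pp)^{-1}\det S_\pp$. In both cases the other tensor factor is the $\tau$-conjugate one, and contributes $\mathcal{L}_\pp\det S_\pb$.
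\end{proof}

\subsection{Step 3: Tamagawa numbers}

\begin{lem}\label{lem:tam}
Let $w\nmid p$. Then $f_w(0)\sim_p\#E(K_w)[p^\infty]/c_\ell$ if $w$ lies over a split prime $\ell$, and $f_w(0)\sim_p\#E(K_w)[p^\infty]$ otherwise.
\end{lem}

\begin{proof}
We have $f_w(0)\sim_p\#B_w^\Gamma/\#(B_w)_\Gamma$. The sequence $0\to W\to\mathbf{W}\xrightarrow{t}\mathbf{W}\to0$ identifies $(B_w)_\Gamma$ with the kernel of $\rH^1(K_w,W)\to\rH^1(K_{\infty,w},W)$.

If $\tau w=w$, the Frobenius of $w$ in $\Gamma$ equals its inverse, so it is trivial and the kernel is zero. Otherwise $K_{\infty,w}$ is the unramified $\Z_p$-extension of $K_w=\Q_\ell$. The order of the kernel is then the $p$-part of $c_\ell$ \cite[\S3]{Gr}.
\end{proof}

\subsection{Leading Coefficient Formula}
By Proposition~\ref{prop:matrix} and Lemma~\ref{lem:descent}, the leading coefficient of $F_\pb^{\BDP}$ is $\sim_p\delta\cdot\Reg/\prod_wf_w(0)$. Inserting Proposition~\ref{prop:delta} and Lemma~\ref{lem:tam} gives Theorem~\ref{thm:A}(ii). \qed

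\subsection{Order of Vanishing}\label{subsec:order}
Let $d=\dim\Sel_\pp(K,V)=\dim\Sel_\pb(K,V)$. Let $U$ be the larger eigenspace of $\Sel_\str(K,V)$, of dimension $s$. By \eqref{eq:hb} and \eqref{eq:isotropic}, $h_\pp$ maps $U$ into $(\Sel_\pb(K,V)/U)^*$. Hence, whether or not $X_\pb$ is torsion,
\begin{equation}\label{eq:S2}
\dim\fS_\pp^{(2)}\ge2s-d .
\end{equation}
With \eqref{eq:order} this gives $\varrho\ge2s$. Moreover $s^\pm\ge r^\pm-1$, because $\Sel_\str(K,V)^\pm$ is the kernel of $\log_\pp$ on $\Sel(K,V)^\pm$.

If \eqref{h1} fails, then $s^\pm=r^\pm$, and so $\varrho\ge2\max\{r^+,r^-\}$. If \eqref{h1} holds, then $d=r-1$, and \eqref{eq:S2} gives
\begin{equation}\label{eq:S2bis}
\dim\fS_\pp^{(2)}\ge|r^+-r^-|-1 .
\end{equation}
Since $(r-1)+(|r^+-r^-|-1)=2(\max\{r^+,r^-\}-1)$, the criterion for equality follows from \eqref{eq:order}. This proves Theorem~\ref{thm:A}(iii). \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}

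Step 1 expresses the rank of $h_\pp$ through a determinant. Step 2 makes this determinant an analytic function of finitely many rational coordinates. Step 3 describes the algebraic varieties on which this function vanishes, and Step 4 counts its integer zeros. Implied constants may depend on $K$, $p$, $k$ and $\varepsilon$.

Twisting $E$ by $K$ exchanges the two eigenspaces. It does not change $h_\pp$ or the reduction type at $p$, and it changes $H(E)$ by a bounded factor. So we may assume that the given points are
\[
P_0,\dots,P_k\in E(\Q),\qquad Q_1,\dots,Q_k\in E(K)^- .
\]

We view $\chi=\sum_w\chi_w$ as an id\`ele class character. Only ranks matter, so we rescale it to make $\chi_\pp=\log_p$ on $\Z_p^\times$. Then $\chi_\pb=-\chi_\pp$ on $\Q_p^\times$. For $w\nmid p$ we write $\chi_w=\chi(w)\,v_w$, where $v_w$ is the normalised valuation.

\subsection{Step 1: Heights and the sigma function}
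Let $\wp,\zeta,\sigma$ be the Weierstrass series with $g_2=-4A$ and $g_3=-4B$. Put $u=-x/y$, and let $z$ be the formal logarithm for $dx/2y$, so that $x=\wp(z)$ and $2y=\wp_z(z)$. These series arise from the integral expansions of $x$ and $y$ in $u$ by integration, inversion, composition and exponentiation. Their coefficients therefore lie in $\Q[A,B]$, with powers of $p$ in the denominators that grow at most geometrically.

So there is an integer $\nu\ge2$, depending only on $p$, with the following properties. For $A,B\in\Z_p$, the series converge on the group
\[
E^\nu=\{R\in E(\Q_p):v_p(x(R))\le-2\nu\}.
\]
Moreover $z/u$ and $\sigma^*=\sigma(z)/u$ are restricted power series in $(A,B,u/p^\nu)$, congruent to $1$ modulo $p^2$.

Since $E$ is not split multiplicative at $p$, we have $c_p\le4$, and the index of $E^\nu$ in $E(\Q_p)$ is bounded. Multiplying the points by a fixed integer, we may assume that they lie in $E^\nu$ and have height $O(\log H)$.

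For $w\nmid p$, let $\lambda_w$ be the N\'eron local height of \cite[Ch.~VI]{Si1}, taken with respect to $v_w$. For $P=P_i$ and $Q=Q_j$, put $\rho=u(P+Q)/u(P-Q)\in K^\times$ and
\begin{align}
n_w(P,Q)&=\lambda_w(P+Q)-\lambda_w(P-Q)-v_w(\rho),\notag\\
\eta(P,Q)&=2\log_p\frac{\sigma^*(P+Q)}{\sigma^*(P-Q)}+\sum_{w\nmid p}n_w(P,Q)\,\chi(w).\label{eq:eta}
\end{align}

\begin{lem}\label{lem:det}
If $\det\bigl(z(P_i),\eta(P_i,Q_1),\dots,\eta(P_i,Q_k)\bigr)_{0\le i\le k}\neq0$, then $h_\pp$ has rank at least $2k$.
\end{lem}

\begin{proof}
The space $U=\{\sum x_iP_i:x_i\in\Q_p,\ \sum x_iz(P_i)=0\}$ has dimension $k$ and lies in $\Sel_\str(K,V)^+$. We first show that, for $x=\sum x_iP_i\in U$ and $Q=Q_j$,
\begin{equation}\label{eq:bformula}
b(x,2Q)=\pm\sum_ix_i\,\eta(P_i,Q).
\end{equation}
This is the description of heights by extensions of $E$, which goes back to Bloch \cite{Bl}; compare \cite{PR}.

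Let $G/K$ be the extension of $E$ by $\mathbf{G}_m$ attached to the divisor $D=(-Q)-(Q)$. It has a rational section $s$, regular away from $\pm Q$, with $s(O)=1$ and
\[
s(P)s(P')=g(P,P')\,s(P+P').
\]
Here $g$ is the function on $E\times E$ with divisor $m^*D-{\rm pr}_1^*D-{\rm pr}_2^*D$ and $g(O,O)=1$, where $m$ is addition \cite[Ch.~VII]{Se1}. Put
\[
\psi_w(P)=\begin{cases}\chi(w)\bigl(\lambda_w(P+Q)-\lambda_w(P-Q)\bigr)&\text{if }w\nmid p,\\[2pt]
\chi_w\bigl(\sigma(z_w(P+Q))/\sigma(z_w(P-Q))\bigr)&\text{if }w\mid p\text{ and }P\in E^\nu,\end{cases}
\]
where $z_w$ is $z$ on $E(K_w)$. Then
\[
\psi_w(P+P')-\psi_w(P)-\psi_w(P')=\chi_w(g(P,P')).
\]
For $w\nmid p$ this is the functoriality of N\'eron functions \cite[Ch.~11]{La}. For $w\mid p$ it is the classical expression of $g$ through $\sigma$, which is an identity of formal series. Hence $\tilde\chi_w(a\cdot s(P))=\chi_w(a)-\psi_w(P)$ extends to a continuous homomorphism $G(K_w)\to\Q_p$ that restricts to $\chi_w$ on $K_w^\times$.

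Enlarge $\Sigma$ so that $G$ and the points $s(P_i)$ are integral, and all $\psi_w(P_i)$ vanish, outside $\Sigma$. The extension $0\to\Q_p(1)\to V_pG\to V\to0$ has class $\pm2Q$. The class $\tilde x=\sum x_i\,s(P_i)\in\rH^1(G_{K,\Sigma},V_pG)$ lifts $x$. Since $x$ is locally trivial, the localisation of $\tilde x$ at $w$ comes from a unique $a_w\in\rH^1(K_w,\Q_p(1))$, and $\chi_w(a_w)=\sum_ix_i\tilde\chi_w(s(P_i))$.

The connecting map $\rH^1_c(V)\to\rH^2_c(\Q_p(1))$ is cup product with $\pm2Q$. By a diagram chase, it sends $x$ to the image of $\pm(a_w)_w$ under $\bigoplus_w\rH^1(K_w,\Q_p(1))\to\rH^2_c(\Q_p(1))$. Taking the cup product with $\chi$ and using local class field theory, we get
\[
b(x,2Q)=\pm\sum_w\chi_w(a_w)=\pm\sum_ix_i\sum_w\psi_w(P_i).
\]
Now subtract $\sum_w\chi_w(\rho)=0$ from the inner sum. The primes $\pp$ and $\pb$ then contribute equally, since $\tau$ changes the signs of both $Q$ and $\chi$. What remains is $\eta(P_i,Q)$, which proves \eqref{eq:bformula}.

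By \eqref{eq:bformula} and the hypothesis, $b$ pairs $U$ perfectly with the span of the $Q_j$. Put $a_j=z(Q_j)/z(P_0)$. Then $Q_j-a_jP_0\in\Sel_\pp(K,V)$ and $Q_j+a_jP_0\in\Sel_\pb(K,V)$. Consider the matrix of $h_\pp$ on a basis of $U$ followed by these elements. By \eqref{eq:hb} and \eqref{eq:isotropic}, its upper left $k\times k$ block is zero and its two off-diagonal blocks are invertible. So it has rank $2k$.
\end{proof}

\subsection{Step 2: The primes away from $p$}

\begin{lem}\label{lem:discrete}
Given $\varepsilon>0$, there are an integer $m\geq1$ and sets $\mathcal{C}(H)\subset\Q_p^{k(k+1)}$ of size $O(H^\varepsilon)$ with the following property. For every $E$, $P_i$, $Q_j$ as above,
\[
\sum_{w\nmid p}n_w(P_i,Q_j)\,\chi(w)=\frac1m\log_p\beta_{ij}+c_{ij},
\]
where $(c_{ij})\in\mathcal{C}(H)$, and $\beta_{ij}\in K^\times$ is congruent to $1$ modulo $\pp^2$ and has logarithmic height $O(\log H)$.
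\end{lem}

\begin{proof}
Let $\Delta_E=O(H)$ be the discriminant of our model. We use two facts about $\lambda_w$.

First, $\lambda_w(R)=\frac12\max\{0,-v_w(x(R))\}+O(v_w(\Delta_E))$ with an absolute constant \cite[Thm.~4.1]{Si2}. Also the Weil heights of the coordinates of $P_i$, $Q_j$ and $P_i\pm Q_j$ are $O(\log H)$ \cite{Si2}. Writing $n_w=n_w(P_i,Q_j)$, we obtain
\begin{equation}\label{eq:size}
\sum_{w\nmid p}|n_w|\log{\rm N}w=O(\log H).
\end{equation}

Second, for $w\mid\ell$ put $d_\ell=\max\{1,-v_\ell(j(E))\}$. Then $c_0d_\ell\lambda_w(R)\in\Z$ for an absolute constant $c_0\in\Z_{>0}$. Indeed, over an extension of $K_w$ of bounded degree, $E$ has good or split multiplicative reduction, and the explicit formulas of \cite[\S VI.4]{Si1} apply.

Choose an integer $M>1/\varepsilon$. Let $d$ be the product of the $\ell^{d_\ell}$ over the primes $\ell\ne p$ with $d_\ell>M$; it divides $\Delta_E$. Put
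\[
c_{ij}=\sum_{w\mid d}\{n_w\}\,\chi(w),
\]
where $\{\cdot\}$ is the fractional part. For a given $d$, the number of possible tuples $(c_{ij})$ is at most $\phi(d)=\prod_{\ell^e\|d}(c_0e)^{2k(k+1)}$. The sum of $\phi(d)d^{-1/M}$ over all $d$ whose prime exponents exceed $M$ is a convergent Euler product. So the total number of tuples is $O(H^{1/M})$.

Let $n_w'$ be $\lfloor n_w\rfloor$ if $w\mid d$, and $n_w$ otherwise. These numbers have denominators dividing $c_0M!$, and still satisfy \eqref{eq:size}. Take $m=p(p-1)h_Kc_0M!$, where $h_K$ is the class number. Then $\prod_{w\nmid p}w^{mn_w'}=(\alpha)$ for some $\alpha\in K^\times$ which is the $p(p-1)$-th power of an element prime to $p$. From $\sum_w\chi_w(\alpha)=0$ we get
\[
m\sum_{w\nmid p}n'_w\chi(w)=\log_p(\bar\alpha/\alpha).
\]
Take $\beta_{ij}=\bar\alpha/\alpha$. It has complex absolute value $1$, so \eqref{eq:size} bounds its height.
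\end{proof}

We now fix $m$ and introduce coordinates. Let $\cY\subset\mathbf{A}^{n_0}_\Q$ be the locally closed variety of tuples $\xi=(e,\xi')$ with $e\ne0$ and
\[
\xi'/e=\bigl(A,\,B,\,(x_i,y_i),\,(x_j',y_j'),\,(\beta'_{ij},\beta''_{ij})\bigr),
\]
subject to the following conditions. The curve $E_\xi\colon y^2=x^3+Ax+B$ is smooth, it contains the points $P_i=(x_i,y_i)$ and $Q_j=(x_j',y_j'\sqrt{D_K})$, and $P_i\ne\pm Q_j$. The coordinate $e$ serves as a common denominator. Put $\beta_{ij}=\beta'_{ij}+\beta''_{ij}\sqrt{D_K}$.

Let $\Omega\subset\cY(\Q_p)\cap\Z_p^{n_0}$ be the open set where $A,B\in\Z_p$, the points lie in $E_\xi^\nu$, and $\beta_{ij}\in1+p^2\Z_p$. For $c\in\Q_p^{k(k+1)}$, define locally analytic functions on $\Omega$ by
\[
\eta_{ij}=2\log_p\frac{\sigma^*(P_i+Q_j)}{\sigma^*(P_i-Q_j)}+\frac1m\log_p\beta_{ij}+c_{ij},\qquad
\Phi_c=\det\bigl(z(P_i),\eta_{i1},\dots,\eta_{ik}\bigr)_{0\le i\le k}.
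\]
The function $(\xi,c)\mapsto\Phi_c(\xi)$ is subanalytic in the sense of Denef and van den Dries \cite{DD}.

Call $\xi\in\Omega\cap\Z^{n_0}$ \emph{admissible} if its $2k+1$ points are independent over the ring of geometric endomorphisms of $E_\xi$. If $E_\xi$ has no complex multiplication by $K$, this follows from independence over $\Z$. Indeed, in a relation one can conjugate the endomorphisms by an automorphism that fixes $K$, and hence fixes the points.

\subsection{Step 3: Functional transcendence}
Let $\cK$ be the function field of a curve over $\C_p$. Embed it in $\C_p((s))$ by a uniformiser $s\in\cK$ at some point, and put $\partial=d/ds$. Let $\xi\in\cY(\cK)$ be regular at $s=0$, with $\xi(0)$ admissible. Every locally analytic function near $\xi(0)$ then has an expansion in $\C_p[[s]]$ along $\xi$.

Say that $\xi$ is \emph{special} if $E_\xi$ becomes isomorphic over $\overline\cK$ to a constant curve $E_0$, and some non-trivial $\End(E_0)$-linear combination of the $2k+1$ points is constant.

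\begin{prop}\label{prop:functional}
If $\xi$ is not special, then the expansion of $\Phi_c$ along $\xi$ is non-zero for every $c$.
\end{prop}

The last part of the proof is a commutator argument of the kind used by Bertrand \cite{Be2}.

\begin{proof}
\emph{The differential equations.} Put
\[
\ell_0=4g_2\partial_{g_2}+6g_3\partial_{g_3},\qquad\ell_2=6g_3\partial_{g_2}+\tfrac13g_2^2\partial_{g_3}.
\]
Weierstrass's equations for $\sigma$ are the formal identities
\[
\ell_0\sigma=z\sigma_z-\sigma,\qquad\ell_2\sigma=\tfrac12\sigma_{zz}+\tfrac1{24}g_2z^2\sigma .
\]
Consider the vector fields $D_0=\ell_0-z\partial_z$, $D_1=\partial_z$ and $D_2=\ell_2-\zeta\partial_z$ of Frobenius and Stickelberger \cite{FS}. Differentiating the equations in $z$ gives their action:
\[
\begin{array}{c|cccc}
 & z&\zeta&\wp&\log\sigma-\frac12z\zeta\\[2pt] \hline
D_0&-z&\zeta&2\wp&-1\\[2pt]
D_1&1&-\wp&\wp_z&\frac12(\zeta+z\wp)\\[2pt]
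D_2&-\zeta&\frac1{12}g_2z-\frac12\wp_z&2\wp^2-\frac13g_2&\frac14z\wp_z-\frac12\wp
\end{array}
\]

Let $R$ be one of $P_i$, $Q_j$, $P_i\pm Q_j$, and put $v_R=(z_R,\zeta_R)=(z(R),\zeta(z(R)))$. Along the formal arc $(z_R,g_2,g_3)$ we can write $\partial=f_0D_0+f_1D_1+f_2D_2$. The coefficients $f_0,f_2$ are determined by $\partial g_2$ and $\partial g_3$, because $g_2^3-27g_3^2\ne0$. They lie in $\cK$, are regular at $s=0$, and do not depend on $R$. The coefficient $f_1$ is determined by $\partial x(R)$, and also lies in $\cK$.

Define
\[
\nabla=\partial-\begin{pmatrix}-f_0&-f_2\\ \frac1{12}f_2g_2&f_0\end{pmatrix},\qquad[a,b]=a_1b_2-a_2b_1,\qquad\kappa(v)=\log\sigma(v_1)-\tfrac12v_1v_2 .
\]
The matrix has trace zero, so $\partial[a,b]=[\nabla a,b]+[a,\nabla b]$. The table gives
\[
w_R:=\nabla v_R=\bigl(f_1,\,-f_1x(R)-f_2y(R)\bigr)\in\cK^2
\]
and, for $v=v_R$,
\begin{equation}\label{eq:kappa}
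\partial\kappa(v)\equiv\tfrac12[\nabla v,v]\pmod{\cK}.
\end{equation}
Adding $(0,f)$ to $v$, with $f\in\cK$, adds $\frac12[(0,f),v]$ to $\kappa(v)$. So it preserves \eqref{eq:kappa}. By the addition formula for $\zeta$, it follows that \eqref{eq:kappa} holds for $v=v_{P_i}\pm v_{Q_j}$.

Put $\Theta_{ij}=\frac12\eta_{ij}-z_{P_i}\zeta_{Q_j}-z_{Q_j}\zeta_{P_i}$. This differs from $\kappa(v_{P_i}+v_{Q_j})-\kappa(v_{P_i}-v_{Q_j})$ by a constant and by multiples of logarithms of elements of $\cK$. Hence
\begin{equation}\label{eq:Theta}
\partial\Theta_{ij}\equiv[w_{P_i},v_{Q_j}]+[w_{Q_j},v_{P_i}]\pmod{\cK}.
\end{equation}

\emph{The abelian integrals.} The solutions of $\nabla a=0$ in $\C_p[[s]]^2$ form a plane $\mathbb{V}$. Let $\mathcal{P}$ be the field generated over $\cK$ by their coordinates. Let $\mathcal{M}$ be generated over $\mathcal{P}$ by the $4k+2$ coordinates of the $v_{P_i}$ and $v_{Q_j}$. We claim that these coordinates are algebraically independent over $\mathcal{P}$.

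Both fields are Picard--Vessiot extensions of $\cK$. By the uniqueness of such extensions, we may choose an isomorphism $\C_p\simeq\C$ and compute transcendence degrees with complex solutions of the same equations. These are the periods, and the elliptic integrals of the first and second kind at the given points. The points are independent over $\Z$, because they are so at $s=0$.

If $j(E_\xi)$ is not constant, we apply Andr\'e's theorem \cite[Thm.~3]{An}. For $n$ independent sections of a non-isotrivial elliptic scheme, it says that the $2n$ integrals are algebraically independent over the field generated by the periods.

If $j(E_\xi)$ is constant, the periods are algebraic over $\cK$. The points define a map from a finite cover of our curve to $E_0^{2k+1}$. As $\xi$ is not special, the image lies in no translate of a proper abelian subvariety, so the map is injective on $\rH^1_{\rm dR}$. We now use the theorem of Ostrowski and Kolchin \cite{Ko}: in an extension of differential fields with no new constants, primitives of elements of the base are algebraically independent unless a non-trivial constant linear combination of them lies in the base. This proves the claim.

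It follows that translating any one of the $v_{P_i}$, $v_{Q_j}$ by an element of $\mathbb{V}$, and fixing the others, defines a differential automorphism of $\mathcal{M}/\mathcal{P}$. All these automorphisms commute.

\emph{The commutator.} By \eqref{eq:Theta}, each $\partial\Theta_{ij}$ lies in $\mathcal{M}$. Suppose that $\Theta=\sum\mu_{ij}\Theta_{ij}$ lies in $\mathcal{M}$, with $\mu_{ij}\in\C_p$. Fix $i_0,j_0$ and a basis $a,a'$ of $\mathbb{V}$. Let $g$ translate $v_{Q_{j_0}}$ by $a$, and let $g'$ translate $v_{P_{i_0}}$ by $a'$.

By \eqref{eq:Theta}, the derivative of $(g-1)\Theta$ is $\sum_i\mu_{ij_0}[w_{P_i},a]$. So $(g-1)\Theta$ equals $\sum_i\mu_{ij_0}[v_{P_i},a]$ plus a constant. Applying $g'-1$, and then repeating the computation in the other order, we find
\[
(g'-1)(g-1)\Theta=\mu_{i_0j_0}[a',a],\qquad(g-1)(g'-1)\Theta=\mu_{i_0j_0}[a,a'].
\]
Since $g$ and $g'$ commute and $[a,a']\ne0$, we get $\mu_{i_0j_0}=0$.

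By Ostrowski--Kolchin, the $\Theta_{ij}$ are algebraically independent over $\mathcal{M}$, and hence so are the $\eta_{ij}$. Finally, $\Phi_c$ is a non-zero polynomial in the $\eta_{ij}$ with coefficients in $\mathcal{M}$, because $z_{P_0}\ne0$.
\end{proof}

Let $K^*$ be the compositum of $K$ with the nine imaginary quadratic fields of class number one. Every geometric endomorphism of an elliptic curve over $\Q$ is defined over $K^*$.

\begin{cor}\label{cor:blocks}
Let $Y\subset\cY_{\Q_p}$ be a geometrically irreducible subvariety. Let $\xi_0$ be an admissible smooth point of $Y$, and suppose that $\Phi_c$ vanishes on a neighbourhood of $\xi_0$ in $Y(\Q_p)$. Then $E_{\xi_1}\simeq E_{\xi_0}$ over $K^*$ for every $\xi_1\in Y\cap\Z^{n_0}$. In particular, these curves fall into at most $6^{[K^*:\Q]}$ isomorphism classes over $\Q$.
\end{cor}

\begin{proof}
We may assume $\xi_1\neq\xi_0$. Choose an irreducible curve in $Y_{\C_p}$ through $\xi_0$ and $\xi_1$. The Taylor series of $\Phi_c$ on $Y$ at $\xi_0$ is zero, so $\Phi_c$ vanishes along each branch of the curve at $\xi_0$. By Proposition~\ref{prop:functional}, the generic point of the curve is special.

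Thus, on a finite \'etale cover of the normalisation, the family is constant and some non-trivial combination of the points is constant. Specialising above $\xi_0$ and $\xi_1$ gives an isomorphism $\iota\colon E_{\xi_1}\to E_{\xi_0}$ over $\C_p$. It carries a point $R_1\in E_{\xi_1}(K^*)$ to a point $R_0\in E_{\xi_0}(K^*)$, and $R_0$ has infinite order because $\xi_0$ is admissible. No non-trivial automorphism fixes $R_0$. So $\iota$ is the only isomorphism with $\iota(R_1)=R_0$, and it is defined over $K^*$.

The last claim follows by counting cocycles of ${\rm Gal}(K^*/\Q)$ with values in ${\rm Aut}(E_{\xi_0})$.
\end{proof}

\subsection{Step 4: Point counting}
We use the following result \cite[Prop.~4.1.3]{CCL}. Let $(Z_y)$ be a subanalytic family of subsets of $\Z_p^n$, all of dimension less than $n$, and let $\varepsilon>0$. Then the points of $Z_y\cap\Z^n$ with coordinates at most $X$ in absolute value lie on $O(X^\varepsilon)$ hypersurfaces of bounded degree, uniformly in $y$.

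\begin{prop}\label{prop:count}
Let $\varepsilon>0$. Uniformly in $c$, the admissible zeros $\xi$ of $\Phi_c$ with coordinates at most $X$ in absolute value give $O(X^\varepsilon)$ isomorphism classes of curves $E_\xi/\Q$.
\end{prop}

\begin{proof}
We prove the same bound for the zeros lying on a closed subvariety $Y$ of the closure of $\cY_{\Q_p}$, uniformly for $Y$ of bounded degree. We argue by induction on $n=\dim Y$, the case $n=0$ being clear.

We may assume that $Y$ is irreducible. Its singular locus lies in a variety of smaller dimension and bounded degree, so we need only count smooth points. If there are any, then $Y$ is geometrically irreducible.

Let $Z$ be the zero set of $\Phi_c$ in $Y(\Q_p)\cap\Omega$, and let $Z^\circ$ be its interior in $Y(\Q_p)$. By Corollary~\ref{cor:blocks}, the admissible smooth points of $Z^\circ$ give boundedly many curves.

The set $Z\setminus Z^\circ$ is subanalytic and has empty interior in $Y(\Q_p)$, so its dimension is less than $n$ \cite{DD}. Choose $n$ coordinates that are algebraically independent on $Y$, and project $Z\setminus Z^\circ$ to $\Z_p^n$. Varieties of bounded degree are defined by boundedly many polynomials of bounded degree. So, as $Y$ and $c$ vary, these projections lie in finitely many subanalytic families of sets of dimension less than $n$.

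By the result quoted above, their integer points of size at most $X$ lie on $O(X^{\varepsilon/2})$ hypersurfaces of bounded degree. Each hypersurface cuts $Y$ in a variety of smaller dimension and bounded degree. The induction hypothesis, applied with $\varepsilon/2$, finishes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Lemma~\ref{lem:discrete} with $\varepsilon/2$. Let $E\in\cE_k(H)$ be a curve for which $h_\pp$ has rank less than $2k$. By Lemmas~\ref{lem:det} and~\ref{lem:discrete}, we have $E=E_\xi$ for an admissible zero $\xi$ of $\Phi_c$ with $c\in\mathcal{C}(H)$. The coordinates of $\xi$ are at most $H^{C_1}$, where $C_1$ does not depend on $E$ or on $H\geq2$. Proposition~\ref{prop:count}, applied with $\varepsilon/2C_1$, leaves $O(H^{\varepsilon/2})$ curves for each of the $O(H^{\varepsilon/2})$ values of $c$. This proves the first assertion.

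Now let $k\le4$. Consider configurations of nine points of $\mathbf{P}^2$, consisting of $9-2k$ rational points and $k$ pairs conjugate over $K$. Those lying on a unique cubic, which is smooth, are parametrised by a rational variety $\mathcal{U}/\Q$. On the generic cubic, the nine divisor classes $3R-(\text{line})$ are independent. They span a space on which $\tau$ has eigenspaces of dimensions $9-k\ge k+1$ and $k$.

The members with good reduction at $p$ form a non-empty open subset of $\mathcal{U}(\Q_p)$. By N\'eron's specialisation theorem and weak approximation outside thin sets \cite{Se2}, this subset contains a rational point at which the classes stay independent. Choose a rational curve in $\mathcal{U}$ through this point, parametrised over $\Q$, on which $j$ is not constant. By Silverman's specialisation theorem \cite[\S III.11]{Si1}, the classes are independent at all but finitely many rational values of the parameter.

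There are $\gg X^2$ values of height at most $X$ in our $p$-adic open set. All but finitely many give members of $\cE_k(X^{C_2})$ for a fixed $C_2$, and each $j$-invariant occurs boundedly often. Hence $\#\cE_k(H)\gg H^{2/C_2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Since $\Sha(E/K)[p^\infty]$ is finite, $r^\pm$ are the ranks of $E(K)^\pm$. As $r^+\neq r^-$, hypothesis \eqref{h1} holds and $E$ has no complex multiplication by $K$. Put $k=\min\{r^+,r^-\}$. If $k\ge1$, then $E\in\cE_k(H)$. So, outside the exceptional set of Theorem~\ref{thm:B},
\[
\dim\fS_\pp^{(2)}\le(r-1)-2k=|r^+-r^-|-1 .
\]
For $k=0$ this inequality is trivial. The reverse inequality is \eqref{eq:S2bis}, which proves (i).

If $|r^+-r^-|=1$, then $\fS_\pp^{(2)}=0$. So $X_\pb$ is torsion, and \eqref{eq:order} gives $\varrho=r-1=2(\max\{r^+,r^-\}-1)$. This proves (ii). Part (iii) follows from (ii) and Theorem~\ref{thm:A}(ii).
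\end{proof}

\end{document}
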